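\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{The Running Time of Convex Message Passing:\\
Polynomial for Two Labels, Exponential for Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}Sequential tree-reweighted message passing (TRW-S) and min-sum diffusion are
standard local algorithms for minimizing a sum of unary and pairwise costs on a
graph. Kolmogorov and Wainwright showed that, with two labels, the fixed points
of such algorithms solve the linear programming relaxation. Vor\'a\v{c}ek and
Werner proved that the iterates converge. Whether they do so in polynomial time
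has remained open, even for the minimum cut problem.

We show that the answer depends on the number of labels. With two labels both
algorithms converge geometrically on every instance. On a graph with $n$ nodes,
$m$ edges and costs bounded by $W$, node-wise diffusion reaches accuracy $\eps$
in $O(nm\log(nW/\eps))$ sweeps, and TRW-S in $O(n^3m\log(nW/\eps))$ sweeps. In
particular both compute minimum cuts in polynomial time. With three labels we
construct planar instances with costs in $\{0,1,2,4\}$ on which both algorithms
converge to the exact optimum, but need $2^{\Omega(n)}$ sweeps to get halfway
there.

The analysis, like that of Kanoria et al.\ for bargaining networks,
combines a non-expansion property, a decomposition into simple substructures,
and a comparison with random walks.
\end{abstract}

\section{Introduction and main results}

Many problems in statistical inference and computer vision ask for a labeling of
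the nodes of a graph that minimizes a sum of local costs. An instance consists of
a simple graph $G=(V,E)$ with $V=\{1,\dots,n\}$, $m$ edges and no isolated nodes,
a finite set of labels at each node, and tables $\theta_v$, $\theta_{vw}$ whose
entries are at most $W$ in absolute value. The goal is to minimize
\[
H(x)=\sum_{v\in V}\theta_v(x_v)+\sum_{vw\in E}\theta_{vw}(x_v,x_w).
\]
An instance is \emph{binary} if every label set is $\{-1,+1\}$. It is
\emph{submodular} if, in addition,
$\theta_e(+,+)+\theta_e(-,-)\le\theta_e(+,-)+\theta_e(-,+)$ on each edge. The
submodular case is equivalent to the minimum cut problem.

The algorithms we study work with the following pair of problems.

\noindent\textit{Relaxation.} Choose a probability distribution on the labels of
each node and one on the label pairs of each edge, with matching marginals, so as
to minimize the expected cost. We denote the value of this linear program (LP) by
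$\Lambda$. For binary instances it is the roof duality bound \cite{HHS84}.

\noindent\textit{Reparametrization.} Let each node $v$ transfer a function
$\alpha_{vw}$ of its label to each incident edge $vw$. The new tables are
\[
\theta^\alpha_v=\theta_v-\sum_{w\in\partial v}\alpha_{vw},\qquad
\theta^\alpha_{vw}(a,b)=\theta_{vw}(a,b)+\alpha_{vw}(a)+\alpha_{wv}(b),
\]
where $\partial v$ is the set of neighbors of $v$. The cost of every feasible
point of the LP is unchanged, and therefore
\[
B(\alpha):=\sum_{v}\min\theta^\alpha_v+\sum_{e}\min\theta^\alpha_e
\;\le\;\Lambda\;\le\;\min H .
\]

\emph{Convex message passing} algorithms increase $B$ by local transfers. They
are simple, and TRW-S in particular has performed very well in experimental
comparisons \cite{SZS08}. Their worst-case running time is much less well
understood. To our knowledge no polynomial bound was known, even for minimum cut.

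\subsection{Two message passing dynamics}

Both algorithms are sequences of \emph{visits} to nodes. A visit to $v$ has a set
of \emph{targets} $O\subseteq\partial v$ and a weight $\nu_v\ge|O|$. The node
first collects the min-marginal of each incident edge table. It then returns a
fraction $1/\nu_v$ of its own table to each target edge. In formulas,
\begin{equation}\label{eq:visit}
\begin{gathered}
M_{w\to v}(a)=\min_b\{\theta_{vw}(a,b)+\alpha_{wv}(b)\},\qquad
Y_v=\frac1{\nu_v}\Big(\theta_v+\sum_{w\in\partial v}M_{w\to v}\Big),\\
\alpha_{vw}\leftarrow \ind[w\in O]\,Y_v-M_{w\to v}\quad\text{for all }w\in\partial v .
\end{gathered}
\end{equation}
We call $M_{w\to v}$ the \emph{message} from $w$ to $v$. Let $d_v^+$ and $d_v^-$
be the numbers of neighbors of $v$ that are larger and smaller than $v$, and let
$d_v=d_v^++d_v^-$.

\noindent\textit{Diffusion.} A \emph{sweep} visits $1,\dots,n$ with
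$O=\partial v$. Either $\nu_v=d_v$ for all $v$, or $\nu_v=d_v+1$ for all $v$.
This is the node-wise form of min-sum diffusion \cite{Wer07,Sav19}, also known
as convex max-product \cite{Kol15}.

\noindent\textit{TRW-S} \cite{Kol06}. A sweep has two passes. The forward pass
visits $1,\dots,n$ with the larger neighbors as targets. The backward pass visits
$n,\dots,1$ with the smaller neighbors as targets. The weights are the standard
ones, $\nu_v=\max(d_v^+,d_v^-)$.

The form (\ref{eq:visit}) of TRW-S is taken from \cite{Kol15}. We write $B^t$ for
the value of the bound after $t$ sweeps. A sweep takes $O(m)$ arithmetic
operations when the number of labels is bounded.

\subsection{Main results: Convergence and its limits}

For a binary instance set
\[
z_{vw}=\tfrac12\big(\alpha_{vw}(-1)-\alpha_{vw}(+1)\big),\qquad
y_v=\tfrac12\big(Y_v(-1)-Y_v(+1)\big).
\]
The vector $z$ determines $\alpha$ up to additive constants, which affect neither
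$B$ nor the later values of $z$. We call $y_v$ the \emph{belief} of $v$. Let
$z^t,y^t$ be the latest values after $t$ sweeps. For TRW-S, let $\ell\le n$ be
the largest number of nodes on an increasing path of $G$. For diffusion, set
$\ell=1$. The letter $C$ denotes an absolute constant.

\begin{theorem}\label{thm:main}
Run diffusion or TRW-S on a binary instance, from any initial $\alpha$. Then
$(z^t,y^t)$ converges to a limit $(z^\infty,y^\infty)$. If $0<\eps\le W$ and
\[
t\;\ge\; C\,\ell^2nm\,\log(nW/\eps),
\]
then $\|z^t-z^\infty\|_\infty$, $\|y^t-y^\infty\|_\infty$ and $\Lambda-B^t$ are
all at most $\eps$.
\end{theorem}

The instance need not be submodular, the relaxation need not be tight, and its
optimum need not be unique. For diffusion with $\nu_v=d_v$ the factor $nm$ in the
rate cannot be improved; see Section~\ref{sec:diffusion}. Since the dependence on
$\eps$ is logarithmic, we also obtain exact solutions.

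\begin{theorem}\label{thm:exact}
Suppose also that the costs are integers, $W\ge1$, and $t\ge C\ell^2nm\log(nW)$.
Then $\Lambda$ is the least multiple of $1/2$ that is not smaller than $B^t$. If
the instance is submodular, then $H$ is minimized by one of the at most $n+1$
labelings obtained by thresholding $y^t$.
\end{theorem}

A visit introduces only one new factor $\nu_v$ into the denominators, so all
numbers have polynomial length. Thus both algorithms solve the minimum cut
problem in polynomial time.

With more labels, convex message passing can stop at a suboptimal fixed point
\cite{Kol06,Wer07}. One might still hope that it approaches its own limit
quickly, at least when this limit is optimal. Our last result excludes any such
bound that is polynomial in $n$, $W$ and $1/\eps$.

\begin{theorem}\label{thm:lower}
For every $k\ge1$ there is an instance with $n=6k+4$ nodes, at most three labels
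per node and costs in $\{0,1,2,4\}$, on a planar graph of treewidth two and
maximum degree four, with the following property. For both diffusion and TRW-S,
started from $\alpha=0$,
\[
\lim_{t\to\infty}B^t=\Lambda=\min H=1,\qquad\text{but}\qquad
B^t\le t\,2^{-k}\ \text{ for all }t .
\]
\end{theorem}

\subsection{Related work}

Diffusion goes back to Kovalevsky and Koval in the 1970s; see Werner's review
\cite{Wer07}. Kolmogorov \cite{Kol06} obtained TRW-S as a sequential version of
the tree-reweighted algorithm of Wainwright, Jaakkola and Willsky \cite{WJW05}.
He showed that its bound is monotone and that a subsequence of the iterates
approaches a locally consistent state. Kolmogorov and Wainwright \cite{KW05}
proved that such states are optimal for the LP on binary instances. These
results give no rate.

The closest earlier work is that of Vor\'a\v{c}ek and Werner \cite{VW24}. For any
number of labels, they proved convergence to a fixed point for a family of
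algorithms that includes TRW-S and the edge-by-edge form of diffusion. They also
showed that the updates fall below $\eps$ within $O(1/\eps)$ iterations. The
hidden constant comes from an energy function whose coefficients grow
exponentially with the size of the instance. This leaves two questions: $(I)$ Is
there a polynomial bound in the binary case, where the limit is known to be
optimal? $(II)$ Is the limiting bound always approached in polynomial, or at
least pseudo-polynomial, time? For the two algorithms above,
Theorem~\ref{thm:main} answers $(I)$ positively and Theorem~\ref{thm:lower}
answers $(II)$ negatively. We do not treat edge-by-edge updates.

Polynomial bounds were known for modified algorithms. Message passing on a
smoothed dual has rates polynomial in $1/\eps$ \cite{MJG12,LPJ20}. Max-product
with an adaptive schedule and damping can simulate augmenting paths
\cite{TGZF11}. Projection and coordinate methods for a quadratic reformulation
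of submodular minimization converge geometrically \cite{NJJ14,EN15}.

Our method resembles the analysis of bargaining dynamics by Kanoria, Bayati, Borgs,
Chayes and Montanari \cite{KBB09}, as explained below. We use three known
ideas. Obtaining a geometric rate from a polyhedral error bound is classical
\cite{Hof52,LT93}. Our energy inequality resembles the one for
Peaceman--Rachford splitting \cite{LM79}. Three-label gadgets that halve or
double an LP variable appear in the work of Pr\r{u}\v{s}a and Werner
\cite{PW15}, who used them to encode general linear programs.

\subsection{Outline of the proof}

Kanoria et al.\ show that their dynamics does not increase the distance to the
fixed point, and they use this distance as a cost. To prove that the cost
decreases, they split the network into basic structures and compare the dynamics
on each with a random walk. They work in the sup-norm and assume a unique fixed
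point with a positive gap. Here the updates can expand the sup-norm and the fixed
points need not be unique. We proceed as follows.

\noindent{\bf 1.} Find a quadratic form for which a sweep is non-expansive, and
identify what is dissipated.

\noindent{\bf 2.} Split the error into cycles and paths. The cycles decouple from
the rest, since they only move one fixed point to another. The paths are
controlled by the dissipation.

\noindent{\bf 3.} For TRW-S, where many nodes dissipate nothing, bound the errors
in the beliefs by comparison with a killed random walk.

The lower bound uses decoupling and random walks in the opposite direction. One
small substructure acts on the rest of the network only as an absorbing boundary,
and the rest is a random walk that drifts away from this boundary.

Section~\ref{sec:fixed} describes the fixed points and carries out Step 2.
Section~\ref{sec:diffusion} treats diffusion, Section~\ref{sec:trws} treats
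TRW-S, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\subsubsection{The scalar recursion and its overflow}

Consider a binary instance. Each edge table is the sum of a constant, two linear
terms, and a term $-J_eab$ with $|J_e|\le W$. Moving the linear terms to the
nodes is a translation of $\alpha$, and it does not change the effect of a visit
on the tables $\theta^\alpha$. So we may assume that, up to constants,
$\theta_v(a)=-h_va$ and $\theta_e(a,b)=-J_eab$.

Let $\sigma_e=\sgn J_e$, with $\sigma_e=1$ if $J_e=0$. Let $[z]_e$ be the point
of $[-|J_e|,|J_e|]$ nearest to $z$. Since $\min_b(-J_eab-zb)=-|J_ea+z|$, we have
$M_{w\to v}(a)=\text{const}-a\,\sigma_e[z_{wv}]_e$. We identify this message with
the number $\sigma_e[z_{wv}]_e$.

From now on edges are written $e=(u,v)$ with $u<v$. For $f\in\R^E$ put
\[
f_v^-=\sum_{e=(u,v)}f_e,\qquad f_v^+=\sum_{e=(v,w)}f_e,\qquad
(\dv f)_v=f_v^--\sum_{e=(v,w)}\sigma_ef_e .
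\]
Let $Q_e$ and $Q'_e$ be the message from $v$ to $u$ at the start and at the end
of a sweep. Let $P_e$ be the message from $u$ to $v$ that $v$ reads during the
sweep. Then (\ref{eq:visit}) becomes
\begin{equation}\label{eq:rec}
\nu_vy_v=h_v+P_v^-+Q_v^+,\qquad P_e=\sigma_e[y_u-Q_e]_e,\qquad
Q'_e=\sigma_e[y'_v-P_e]_e .
\end{equation}
For diffusion $y'=y$. For TRW-S, $y$ and $y'$ are the beliefs in the two passes,
and $\nu_vy'_v=h_v+P_v^-+(Q')_v^+$. At the end of the sweep
\begin{equation}\label{eq:z}
z_{vu}=y'_v-P_e,\qquad
z_{uv}=\begin{cases}y_u-Q_e&\text{for diffusion,}\\-Q'_e&\text{for TRW-S.}\end{cases}
\end{equation}

A \emph{fixed point} is a pair $(P^*,Q^*)$ such that, with
$\nu_vy_v^*=h_v+(P^*)_v^-+(Q^*)_v^+$,
\begin{equation}\label{eq:fp}
P_e^*=\sigma_e[y_u^*-Q_e^*]_e,\qquad Q_e^*=\sigma_e[y_v^*-P_e^*]_e .
\end{equation}
Given a fixed point, we denote the errors by
\[
p=P-P^*,\quad q=Q-Q^*,\quad q'=Q'-Q^*,\quad \eta=y-y^*,\quad \eta'=y'-y^* .
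\]
Define the \emph{overflow} $o_e(z)=z-[z]_e$ and its errors
\[
\xi_e=o_e(y_u-Q_e)-o_e(y_u^*-Q_e^*),\qquad
\xi'_e=o_e(y'_v-P_e)-o_e(y_v^*-P_e^*).
\]
Subtracting (\ref{eq:fp}) from (\ref{eq:rec}) gives
\begin{equation}\label{eq:err}
\nu_v\eta_v=p_v^-+q_v^+,\qquad
\sigma_ep_e+\xi_e=\eta_u-q_e,\qquad
\sigma_eq'_e+\xi'_e=\eta'_v-p_e .
\end{equation}
Both $[\,\cdot\,]_e$ and $o_e$ are nondecreasing. Hence $\sigma_ep_e\xi_e\ge0$
and $\sigma_eq'_e\xi'_e\ge0$, and so
\begin{equation}\label{eq:clip}
p_e^2+\xi_e^2\le(\eta_u-q_e)^2,\qquad
(q'_e)^2+(\xi'_e)^2\le(\eta'_v-p_e)^2 .
\end{equation}
Equation (\ref{eq:err}) also gives
\begin{equation}\label{eq:div}
(\dv p)_u=p_u^--\sum_{e=(u,v)}(\eta_u-q_e-\xi_e)=(\nu_u-d_u^+)\,\eta_u+\xi_u^+ .
\end{equation}

\subsubsection{Convergence}

Norms without a subscript are Euclidean. Define
\[
N(q)=\|q\|^2\quad\text{for diffusion},\qquad
N(q)=\|q\|^2-\sum_v\frac{(q_v^+)^2}{\nu_v}\quad\text{for TRW-S}.
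\]
Since $d_v^+\le\nu_v$, the Cauchy--Schwarz inequality gives
$0\le N(q)\le\|q\|^2$. We call $\cD=N(q)-N(q')$ the \emph{dissipation} of the
sweep. The next two lemmas hold for every $Q\in\R^E$ and every choice of the
fixed point $(P^*,Q^*)$.

\begin{lemma}\label{lem:nonexp}
We have $\cD\ge0$. Moreover $|p_e|$ and $|q'_e|$ are at most
$2\ell\sqrt{mN(q)}$ for every edge $e$.
\end{lemma}

The key lemma says that a sweep with little dissipation ends near a fixed point,
though not necessarily near $(P^*,Q^*)$.

\begin{lemma}\label{lem:key}
There is a fixed point $(P^\circ,Q^\circ)$ with
$\|Q'-Q^\circ\|^2\le\kappa\,\cD$, where $\kappa=200\,\ell^2nm$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:diffusion} for diffusion and in
Section~\ref{sec:trws} for TRW-S. Together with properties 1 and 2 of
Section~\ref{sec:fixed}, they imply the main theorem.

\begin{proof}[Proof (Theorem~\ref{thm:main})]
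Let $Q^t$ be the vector $Q$ after $t$ sweeps. Let $\delta_t$ be the minimum of
$N(Q^t-Q^*)$ over all fixed points; it is attained by property 1. Apply the two
lemmas to sweep $t+1$, using a minimizer as $(P^*,Q^*)$. Then
$\delta_{t+1}\le\delta_t-\cD$ and $\delta_{t+1}\le\kappa\cD$. Since
$|Q_e^0|,|Q_e^*|\le W$, it follows that
\[
\delta_t\le(1+1/\kappa)^{-t}\delta_0\le4mW^2(1+1/\kappa)^{-t}.
\]

Keep the minimizer for time $t$. By Lemma~\ref{lem:nonexp},
$N(Q^s-Q^*)\le\delta_t$ for all $s\ge t$. So the messages $P_e,Q'_e$ of all later
sweeps lie within $2\ell\sqrt{m\delta_t}$ of this one fixed point. They therefore
converge. Their limit is a fixed point, because the set of fixed points is
closed, and after sweep $t$ they stay within
\[
\eps_t=8\ell mW(1+1/\kappa)^{-t/2}
\]
of it. Now $d_v\le2\nu_v$. From sweep $t+2$ on, (\ref{eq:rec}) and (\ref{eq:z})
show that each belief is within $2\eps_t$ of its limit and each $z_{vw}$ is
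within $3\eps_t$. Each of the $2m$ coordinates of $z$ enters two terms of $B$,
and these terms are $1$-Lipschitz in it. Hence $B$ is within $12m\eps_t$ of its
limit, which is $\Lambda$ by property 2. The theorem follows since $\ell\le n$
and $m\le n^2$.
\end{proof}

The only fact used about the starting point is $|Q_e^0|\le W$. The proof thus
also covers the convention of \cite{Kol06}, where the messages $M_{w\to v}$ start
at zero. On the instance of Theorem~\ref{thm:lower} the two conventions agree.

\section{Fixed point properties: Proof of Theorem \ref{thm:exact}}
\label{sec:fixed}

We need four properties of fixed points, which are proved in
Appendix~\ref{app:fixed}. Property 2, and property 3 for $\tau=0$, are
essentially the results of \cite{KW05}.

\begin{enumerate}
\item The set of fixed points is nonempty and compact.
\item If $z$ is obtained by substituting a fixed point into (\ref{eq:z}), then
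$B=\Lambda$. If the costs are integers, then $2\Lambda$ is an integer.
\item Let the instance be submodular and let $\tau\ge0$. The labeling $x$ with
$x_v=+1$ exactly when $y_v^*>\tau$ satisfies $H(x)\le\Lambda+12m\tau$.
\item Suppose that $\dv f=0$, and that $|P_e^*+f_e|\le|J_e|$ and
$|Q_e^*-\sigma_ef_e|\le|J_e|$ for all $e$. Then $(P^*+f,\,Q^*-\sigma f)$ is a
fixed point. Here $\sigma f$ is the coordinatewise product.
\end{enumerate}

\begin{proof}[Proof (Theorem~\ref{thm:exact})]
Apply Theorem~\ref{thm:main} with $\eps=1/(27nm)$. The statement about $\Lambda$
follows from property 2. The $n$ intervals
$[y_v^\infty-\eps,y_v^\infty+\eps]$ do not cover $[0,1/(13m)]$, so choose $\tau$
in this range outside all of them. Thresholding $y^t$ and $y^\infty$ at $\tau$
gives the same labeling $x$. By property 3, $H(x)<\Lambda+1\le\min H+1$. Since
$H$ takes integer values, $x$ is optimal.
\end{proof}

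\paragraph{From approximate to exact fixed points.}
Property 4 says that the circulating part of the error is harmless. We separate
it from the rest using the flow decomposition theorem \cite{AMO93}. That theorem
states that a flow in a finite graph is a sum of flows along simple cycles and
along simple paths from nodes of net outflow to nodes of net inflow, each of
which uses every edge in the same direction as the original flow.

\begin{lemma}\label{lem:split}
For every $g\in\R^E$ there is $f\in\R^E$ such that each $f_e$ lies between $0$
and $g_e$, $\dv f=0$, and $\|g-f\|\le\sqrt n\,\|\dv g\|_1$.
\end{lemma}
\begin{proof}
Form a graph on the nodes $(v,s)$, $s=\pm1$. For each $e=(u,v)$ and each $s$, add
an arc $(e,s)$ from $(u,\sigma_es)$ to $(v,s)$ carrying the signed flow $sg_e$.
The net inflow at $(v,s)$ is $s(\dv g)_v$. Write this flow as $F+K$, where $F$ is
the sum of the cycles and $K$ is the sum of the paths in a decomposition. The
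paths have total value $\|\dv g\|_1$ and fewer than $2n$ arcs each. By the
triangle inequality, $\|K\|\le\sqrt{2n}\,\|\dv g\|_1$.

Put $f_e=(F_{e,+}-F_{e,-})/2$. Both $F_{e,+}$ and $-F_{e,-}$ lie between $0$ and
$g_e$, and so does $f_e$. Subtracting the conservation laws for $F$ at $(v,+)$
and $(v,-)$ gives $(\dv f)_v=0$. Finally $g_e-f_e=(K_{e,+}-K_{e,-})/2$, so
$\|g-f\|^2\le\|K\|^2/2$.
\end{proof}

Define the \emph{mismatch} on $e=(u,v)$ by
\begin{equation}\label{eq:rho}
\rho_e=p_e+\sigma_eq'_e=\eta'_v-\xi'_e ,
\end{equation}
where the second equality comes from (\ref{eq:err}).

\begin{lemma}\label{lem:repair}
There is a fixed point $(P^\circ,Q^\circ)$ with
$\|Q'-Q^\circ\|\le\sqrt n\,\big(\|\dv p\|_1+4\|\rho\|_1\big)$.
\end{lemma}
\begin{proof}
Consider the intervals
\[
I_e=\{c:|P_e^*+c|\le|J_e|\},\qquad I'_e=\{c:|Q_e^*-\sigma_ec|\le|J_e|\}.
\]
Both contain $0$. Also $p_e\in I_e$ and $p_e-\rho_e=-\sigma_eq'_e\in I'_e$. Let
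$g_e$ be the point of $I'_e$ nearest to $p_e$. Then $|p_e-g_e|\le|\rho_e|$. The
point $g_e$ lies between $0$ and $p_e$, so it belongs to $I_e$ as well.

Take $f$ from Lemma~\ref{lem:split}. Then $f_e\in I_e\cap I'_e$, and property 4
gives a fixed point with $Q^\circ=Q^*-\sigma f$. We have
\[
\sigma(Q'-Q^\circ)=\sigma q'+f=\rho-(p-g)-(g-f).
\]
The first two terms on the right have norm at most $\|\rho\|_1$ each. The third
has norm at most $\sqrt n\,\|\dv g\|_1\le\sqrt n\,(\|\dv p\|_1+2\|\rho\|_1)$.
\end{proof}

\section{An easier case: diffusion}\label{sec:diffusion}

Under diffusion every node dissipates the error in its own belief, so
Lemma~\ref{lem:repair} can be applied directly.

\begin{proof}[Proof (Lemmas~\ref{lem:nonexp} and~\ref{lem:key}: diffusion)]
Recall that $\eta'=\eta$. By the first identity in (\ref{eq:err}), at each node
$v$,
\[
\sum_{e=(v,w)}(\eta_v-q_e)^2+\sum_{e=(u,v)}(\eta_v-p_e)^2
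=\sum_{e=(v,w)}q_e^2+\sum_{e=(u,v)}p_e^2-(2\nu_v-d_v)\eta_v^2 .
\]
Sum over $v$ and use (\ref{eq:clip}). The terms $\|p\|^2$ cancel. Since
$\nu_v\ge d_v$, we get
\begin{equation}\label{eq:dissD}
\cD=\|q\|^2-\|q'\|^2\ \ge\ \sum_v\nu_v\eta_v^2+\|\xi\|^2+\|\xi'\|^2 .
\end{equation}
Thus $\cD\ge0$, $|q'_e|\le\|q\|$, and $|p_e|\le|\eta_u|+|q_e|\le2\|q\|$. This
proves Lemma~\ref{lem:nonexp}.

By (\ref{eq:div}) and (\ref{eq:rho}),
\[
\|\dv p\|_1+4\|\rho\|_1\le5\sum_v\nu_v|\eta_v|+\|\xi\|_1+4\|\xi'\|_1 .
\]
We have $\sum_v\nu_v\le4m$. By Cauchy--Schwarz and (\ref{eq:dissD}), the square
of the right side is at most $(100m+m+16m)\cD$. Lemma~\ref{lem:key} now follows
from Lemma~\ref{lem:repair}.
\end{proof}

\paragraph{The rate is sharp.}
Let $G$ be connected and bipartite, with all nodes of one class $A$ numbered
before those of the other class $A'$. Take $\nu_v=d_v$, $J_e=J>0$, $h=0$ on $A'$,
and $\alpha=0$ initially. While there is no overflow, (\ref{eq:rec}) gives
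$Q'_e-Q_e=y_v-y_u$, and $\sum_{e=(u,v)}Q_e=0$ for $v\in A'$. It follows that,
after the first visits to $A$, each visit sets the belief to the average of the
neighbors' beliefs.

Let $\phi$ be an eigenvector of the simple random walk on $G$ with eigenvalue
$\lambda\in(0,1)$, and put $h_u=d_u\phi_u$ on $A$. The beliefs on $A$ are then
$y^{t+1}_u=\lambda^{2t}\phi_u$. The increments of the messages are summable, so
no overflow ever occurs if $J$ is large. Now let $G$ consist of two equal
complete bipartite graphs joined by a path on at least $n/3$ nodes. The function
that equals $\pm1$ on the two ends and is linear on the path has Dirichlet sum
$O(1/n)$ and degree-weighted squared norm $\Omega(m)$. So one can take
$\lambda=1-O(1/(nm))$.

\section{General convergence: Proof of Lemma \ref{lem:key} for TRW-S}
\label{sec:trws}

Two difficulties arise for TRW-S. The form $N$ may be degenerate, and a node with
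$d_v^+=d_v^-$ dissipates nothing. On a grid in raster order this is true of every
interior node. We handle both difficulties with one comparison.

\paragraph{A killed random walk.}
\begin{lemma}\label{lem:walk}
Let $\beta_u,s_u\ge0$ satisfy $\nu_u\beta_u\le s_u+\sum_{e=(u,v)}\beta_v$ for
all $u$. Then $\sum_u\nu_u\beta_u\le\ell\sum_us_u$. The same holds with the order
of the nodes reversed.
\end{lemma}
\begin{proof}
Let a particle at $v$ move to each smaller neighbor with probability $1/\nu_v$
and be killed with the remaining probability $1-d_v^-/\nu_v\ge0$. Let $\Pi$ be
the nonnegative matrix that advances its distribution by one step. Then $\Pi$
does not increase total mass. Also $\Pi^\ell=0$, since the particle visits at
most $\ell$ nodes. The vector $\gamma_u=\nu_u\beta_u$ satisfies
$\gamma\le s+\Pi\gamma$. Iterating gives $\gamma\le\sum_{j<\ell}\Pi^js$.
\end{proof}

\paragraph{Dissipation.}
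\begin{proof}[Proof (Lemma~\ref{lem:nonexp}: TRW-S)]
Let $N^-(p)=\|p\|^2-\sum_v(p_v^-)^2/\nu_v$ be the mirror image of $N$. From
$\nu_v\eta_v=p_v^-+q_v^+$ we get
$\nu_v\eta_v^2-2\eta_vq_v^+=\big((p_v^-)^2-(q_v^+)^2\big)/\nu_v$. Therefore
\[
\sum_{e=(v,w)}(\eta_v-q_e)^2=\sum_{e=(v,w)}q_e^2
+\frac{(p_v^-)^2-(q_v^+)^2}{\nu_v}-(\nu_v-d_v^+)\eta_v^2 .
\]
Summing over $v$ and using (\ref{eq:clip}),
\[
N^-(p)+\|\xi\|^2+\sum_v(\nu_v-d_v^+)\eta_v^2\le N(q).
\]
In the backward pass $\nu_v\eta'_v=p_v^-+(q')_v^+$, and the mirrored computation
gives $N(q')+\|\xi'\|^2\le N^-(p)$. Hence $N^-(p)\le N(q)$ and
\begin{equation}\label{eq:dissT}
\cD\ \ge\ \sum_v(\nu_v-d_v^+)\eta_v^2+\|\xi\|^2+\|\xi'\|^2\ \ge\ 0 .
\end{equation}

It remains to bound the individual errors. Put $\beta_v=|(q')_v^+|/\nu_v$, and
put $b_e=|p_e-p_v^-/\nu_v|$ for $e=(u,v)$. Expanding the squares and using
$d_v^-\le\nu_v$ gives $\|b\|^2\le N^-(p)$. By (\ref{eq:clip}),
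\[
|q'_e|\le|\eta'_v-p_e|\le\beta_v+b_e .
\]
Summing over the edges $e=(u,v)$ with a fixed $u$ shows that
Lemma~\ref{lem:walk} applies with $s_u=b_u^+$. So $\beta_v\le\ell\|b\|_1$, and
$|q'_e|\le(\ell+1)\|b\|_1\le2\ell\sqrt{mN^-(p)}$. The mirrored argument for the
forward pass gives $|p_e|\le2\ell\sqrt{mN(q)}$.
\end{proof}

\paragraph{Bounding the beliefs.}
\begin{proof}[Proof (Lemma~\ref{lem:key}: TRW-S)]
Let
\[
S=\sum_u(\nu_u-d_u^+)|\eta_u|+\|\xi\|_1+\|\xi'\|_1 .
\]
By (\ref{eq:div}), $\|\dv p\|_1+\|\xi'\|_1\le S$. Also
$\sum_u(\nu_u-d_u^+)\le\sum_ud_u^-=m$, so Cauchy--Schwarz and (\ref{eq:dissT})
give $S^2\le3m\cD$.

By (\ref{eq:rho}) we have $q'_e=\sigma_e(\eta'_v-\xi'_e)-\sigma_ep_e$. Hence
\[
\nu_u\eta'_u=p_u^-+(q')_u^+=(\dv p)_u+\sum_{e=(u,v)}\sigma_e(\eta'_v-\xi'_e).
\]
Apply Lemma~\ref{lem:walk} with $\beta_u=|\eta'_u|$ and
$s_u=|(\dv p)_u|+\sum_{e=(u,v)}|\xi'_e|$. It gives
$\sum_v\nu_v|\eta'_v|\le\ell S$. Thus $\|\rho\|_1\le\ell S+\|\xi'\|_1$, and
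\[
\|\dv p\|_1+4\|\rho\|_1\le4S+4\ell S\le8\ell S .
\]
Lemma~\ref{lem:repair} now gives a fixed point with
$\|Q'-Q^\circ\|^2\le64\ell^2nS^2\le192\,\ell^2nm\,\cD$.
\end{proof}

\section{Three labels: Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\paragraph{The instance.}
Take nodes $u_0,\dots,u_{2k+1}$ with labels $\{0,1,2\}$. We call $u_k$ the
\emph{well} and $u_{2k+1}$ the \emph{sink}. Assign weights
\[
X_i=2^{\min(i,\,2k-i)}\quad(0\le i\le2k),\qquad X_{2k+1}=2 .
\]
For $0\le i\le2k$, join $u_i$ to $u_{i+1}$ by two paths of length two, through
\emph{twin} nodes $w_i^1,w_i^2$ with labels $\{0,1\}$. These four nodes form the
$i$-th \emph{diamond}. Its \emph{light end} has weight $Z_i=\min(X_i,X_{i+1})$
and its \emph{heavy end} has weight $2Z_i$. The nodes are numbered from left to
right: $u_0,w_0^1,w_0^2,u_1,\dots$. The graph is a chain of four-cycles, so it
has the stated properties.

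In a pair of labels we list the label of the end first. The \emph{light edge}
from $w_i^j$ to the light end allows the pairs $(a,\ind[a\ne0])$. The
\emph{heavy edge} from $w_i^j$ to the heavy end allows the pairs $(a,\ind[a=j])$.
Allowed pairs cost $0$ and all other pairs cost $4$. The only nonzero unary costs
are
\[
\theta_{u_0}(1)=\theta_{u_0}(2)=2,\qquad\theta_{u_{2k+1}}(0)=1 .
\]

The all-zero labeling costs $1$, and it is the only labeling that uses allowed
pairs alone. Indeed, if a twin has label $1$, then the light end is nonzero, so
both twins have label $1$, and the heavy end would need labels $1$ and $2$ at
once. If all twins have label $0$, then so do all ends. Hence $\min H=1$.

In Steps 1--3 we give the forbidden pairs infinite cost. Every label has an
allowed partner, so all messages are finite. Step 4 shows that cost $4$ gives the
same trajectory.

\paragraph{Step 1: The dynamics moves a nonnegative mass.}
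The instance is invariant under exchanging the labels $1,2$ at every $u_i$ and,
simultaneously, the twins in every diamond. Twins are not adjacent and are
visited consecutively, so we treat their visits as a single one. Then
$\theta^\alpha$ keeps this symmetry.

Subtract a constant from each table $\theta^\alpha$ so that it vanishes at the
zero label or the pair $(0,0)$. The tables are then described by the following
\emph{entries}, which agree on twin nodes and twin edges.
\begin{itemize}
\item A node $v$ has a value $g_v$ at its nonzero labels.
\item A light edge has a value $r$ at $(1,1)$ and $(2,1)$.
\item The heavy edge of $w_i^j$ has a value $r$ at $(j,1)$ and a value $s$ at
$(3-j,0)$.
\end{itemize}
Write $g_*$ for the entry of the sink and $r_*,s_*$ for the entries of its edges.
Put
\[
\tilde r=r_*-s_*,\qquad \Delta=-(g_*+2s_*).
\]
The \emph{free entries} are $\tilde r$ and all entries other than $g_*,r_*,s_*$.
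Give $g_{u_i}$ the weight $X_i$. Give every other free entry of diamond $i$ the
weight $2Z_i$, counting twins once. The \emph{mass} is the weighted sum of the
free entries.

A node other than the sink \emph{reads} one free entry per incident edge. A twin
reads $r$ from each of its edges, or $\tilde r$ from an edge to the sink. A node
$u_i$ reads $r,r$ from a pair of light edges and $r,s$ from a pair of heavy
edges.

\begin{lemma}\label{lem:mass}
Between visits, the free entries are nonnegative, $g_*\le0$, $s_*\le0$, the mass
equals $2\Delta\le2$, and $B=1-\Delta$. The visits act as follows.
\begin{itemize}
\item[(a)] At a node $v$ other than the sink, let $\Gamma$ be the sum of $g_v$
and the entries that $v$ reads. Call $\Gamma/\nu_v$ the \emph{level} of the
visit. The entries read are set to the level on target edges and to $0$ on other
edges, and $g_v$ is set to $(1-|O|/\nu_v)\Gamma$. The mass and $\Delta$ do not
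change.
\item[(b)] At the sink, $\Delta$ decreases by $\tilde r$, and $\tilde r$ is set
to $0$.
\end{itemize}
\end{lemma}
\begin{proof}
Initially $g_{u_0}=2$, $g_*=-1$, and all other entries vanish. We argue by
induction over the visits.

Each label of $u_i$ has exactly one allowed pair on each incident edge. For label
$1$, the values of these pairs are the entries read, and label $2$ is symmetric.
This gives (a) at $u_i$. An incident pair of light edges holds mass
$2Zr=X_i(r+r)$, and an incident pair of heavy edges holds $2Z(r+s)=X_i(r+s)$,
where $Z$ is the weight $Z_{i-1}$ or $Z_i$ of the diamond in question. So the
entries involved hold mass $X_i\Gamma$ both before and after the visit.

At a twin, a light edge has min-marginal $0$ at label $0$ and $r$ at label $1$. A
heavy edge has min-marginal $\min(0,s)$ at label $0$ and $r$ at label $1$. Away
from the sink $s\ge0$, so the difference is $r$. On an edge to the sink
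$s_*\le0$, so the difference is $\tilde r$. In either case $s$ is unchanged,
because the pairs $(0,0)$ and $(3-j,0)$ are shifted by the same amount. This
gives (a) at a twin. All free entries involved have equal weight, so the mass is
preserved.

The sink collects $\Gamma=g_*+r_*+s_*=\tilde r-\Delta$. Afterwards $r_*=s_*$,
both $g_*$ and $s_*$ are nonnegative multiples of $\Gamma$, and
$g_*+2s_*=\Gamma$. This gives (b). Since $Z_{2k}=1$, the mass drops by
$2\tilde r$, so it still equals $2\Delta$. The mass is nonnegative, so
$\Gamma\le0$, and hence $g_*,s_*\le0$.

Finally, $B$ is the cost of the all-zero labeling plus the sum of the minima of
the normalized tables. These minima are $g_*$ at the sink, $s_*$ on each of its
two edges, and $0$ elsewhere. So $B=1-\Delta$.
\end{proof}

The free entries thus evolve by a linear rule that does not depend on $g_*$ or
$s_*$. The mass moves as a random walk absorbed at the sink, and $B$ is the
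probability that it has been absorbed.

\paragraph{Step 2: The mass is eventually absorbed.}
Every free entry is collected by some node during the left-to-right visits of a
sweep. During these visits each node other than the sink places at least
$\Gamma/5$ on its right edges, since $\nu_v\le5$, and the next node reads it. All
coefficients in Lemma~\ref{lem:mass}(a) are nonnegative. So each sweep delivers
to the sink at least a fraction $c_k>0$ of the mass, where $c_k$ depends only on
$k$. Hence $\Delta\to0$ and $B^t\to1$.

\paragraph{Step 3: Absorption is slow.}
At a visit to the well, $X_k\Gamma$ is at most the mass, which is at most $2$.
Since $\nu_{u_k}\ge2$, the level is at most $2^{-k}$.

We claim that the same bound holds for every visit to a node $v$ strictly between
the well and the sink. Each entry that $v$ reads is either $0$ or the level of an
earlier visit to $v$ or to a neighbor other than the sink. By induction it is at
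most $2^{-k}$. For diffusion $g_v\le(\nu_v-d_v)2^{-k}$, so
$\Gamma\le\nu_v2^{-k}$. For TRW-S we have $d_v^+=d_v^-=\nu_v$, so $g_v=0$.
Moreover, the entries that $v$ reads on its current target edges vanish: they
were $0$ initially or were set to $0$ at the previous visit to $v$, and their
other endpoints have not been visited since. Only $\nu_v$ entries remain, so
again $\Gamma\le\nu_v2^{-k}$. This proves the claim.

In particular $\tilde r\le2^{-k}$ at all times. Diffusion visits the sink once
per sweep. TRW-S visits it twice in succession, with $\tilde r=0$ at the second
visit. Since $B^0=0$, Lemma~\ref{lem:mass} gives $B^t\le t\,2^{-k}$.

\paragraph{Step 4: Finite costs.}
Normalize every $\alpha_{vw}$ to vanish at label $0$. We bound its other values
along the trajectory above.

Let $w$ be a twin of diamond $i$. Consider the mass on all nodes and edges to the
left of the twins, including their edges to $u_i$. It starts at $2$ and changes
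only at visits to these twins, so it equals $2+2Z_i\alpha_{wu_i}(1)$. Adding the
mass $2Z_ig_w$ of the twins gives $2-2Z_i\alpha_{wu_{i+1}}(1)$. Both quantities
lie in $[0,2]$. Hence $|\alpha_{wu}|\le1$ for either end $u$.

Each value of $\alpha_{uw}$ at a nonzero label equals $r-\alpha_{wu}(1)$ or $s$.
Free edge entries lie in $[0,1]$, since their weights are at least $2$. Also
$-1/2\le s_*\le0$ and $r_*=s_*+\tilde r$. So $|r|,|s|\le1$ on every edge, and
$|\alpha_{uw}|\le2$.

Now restore the cost $4$. In the minimum that defines a message, an allowed pair
contributes at most $2$ and a forbidden pair at least $4-2$. So, by induction,
all messages are unchanged. In a normalized edge table a forbidden pair has value
at least $4-2-1>0$, so $B$ is unchanged as well. Steps 2 and 3 therefore apply to
the original instance. Finally, $B^t\to1$ and $B^t\le\Lambda\le\min H=1$ give
$\Lambda=1$. This proves Theorem~\ref{thm:lower}. \qed

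\appendix

\section{Proofs of fixed point properties}\label{app:fixed}

\begin{proof}[Proof of property 1]
The right sides of (\ref{eq:fp}) define a continuous map from the box
$\{|P_e|,|Q_e|\le|J_e|\}$ to itself. Its fixed points form a closed subset of the
box, which is nonempty by Brouwer's theorem.
\end{proof}

For properties 2 and 3 we first rewrite $H$. Put
$\varphi_v(a)=|y_v^*|-y_v^*a\ge0$. For $e=(u,v)$ let
\[
T_e(a,b)=-J_eab-(y_u^*-Q_e^*)\,a-(y_v^*-P_e^*)\,b+\text{const},
\]
with the constant chosen so that $\min T_e=0$. By (\ref{eq:fp}),
\begin{equation}\label{eq:marg}
\min_bT_e(a,b)=\varphi_u(a),\qquad\min_aT_e(a,b)=\varphi_v(b).
\end{equation}
Substitute the fixed point into (\ref{eq:z}), let $B^*$ be the resulting bound,
and shift each table $\theta^\alpha$ to have minimum zero. For diffusion the edge
tables become $T_e$ and the node tables $(\nu_v-d_v)\varphi_v$. For TRW-S they
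become $T_e(a,b)-\varphi_u(a)$ and $(\nu_v-d_v^-)\varphi_v$. In both cases
\begin{equation}\label{eq:H}
H(x)=B^*+\sum_{e=(u,v)}\widetilde T_e(x_u,x_v)+\sum_vk_v\varphi_v(x_v),
\qquad 0\le\widetilde T_e\le T_e,\quad 0\le k_v\le\nu_v .
\end{equation}
The same identity holds for the expected cost of any feasible point of the LP.

\begin{proof}[Proof of property 2]
Let $\pi_v$ be the uniform distribution on the zeros of $\varphi_v$. By
(\ref{eq:marg}), the zero set of $T_e$ projects onto the supports of $\pi_u$ and
$\pi_v$. If one support is a single label, the zero set is the product of the
supports, and we let $\pi_e$ be the product distribution. Otherwise the zero set
meets both rows and both columns of the $2\times2$ table. It then contains one of
the two diagonals, and we let $\pi_e$ be uniform on that diagonal.

This is a feasible point of the LP, and its cost is $B^*$ by (\ref{eq:H}). Hence
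$B^*=\Lambda$. All its probabilities lie in $\{0,\frac12,1\}$, which gives the
second statement.
\end{proof}

\begin{proof}[Proof of property 3]
We have $\varphi_v(x_v)\le2\tau$ for every $v$, and $\varphi_v(-1)>2\tau$
whenever $x_v=+1$. We claim that $T_e(x_u,x_v)\le4\tau$ on every edge.

Suppose that $x_u=+1$. By (\ref{eq:marg}), $\min_aT_e(a,x_v)\le2\tau$, whereas
$T_e(-1,x_v)>2\tau$. So $T_e(x_u,x_v)\le2\tau$. The case $x_v=+1$ is symmetric.
Suppose finally that $x_u=x_v=-1$ and $T_e(-,-)>2\tau$. Then (\ref{eq:marg})
gives $T_e(-,+)\le2\tau$ and $T_e(+,-)\le2\tau$. By submodularity and
$T_e(+,+)\ge0$, we get $T_e(-,-)\le4\tau$.

Now (\ref{eq:H}), property 2 and $\sum_v\nu_v\le4m$ give
$H(x)\le\Lambda+4m\tau+8m\tau$.
\end{proof}

\begin{proof}[Proof of property 4]
For $e=(u,v)$ let $\omega_e=o_e(y_u^*-Q_e^*)$ and $\omega'_e=o_e(y_v^*-P_e^*)$.
By (\ref{eq:fp}),
\begin{equation}\label{eq:over}
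y_u^*=\sigma_eP_e^*+Q_e^*+\omega_e,\qquad y_v^*=\sigma_eQ_e^*+P_e^*+\omega'_e .
\end{equation}
Hence $\sigma_e\omega_e-\omega'_e=\sigma_ey_u^*-y_v^*$, and
\begin{equation}\label{eq:sum}
\sum_e\big(\omega_e\sigma_ef_e-\omega'_ef_e\big)=-\sum_vy_v^*\,(\dv f)_v=0 .
\end{equation}
If $\omega_e\ne0$, then $\sigma_eP_e^*=|J_e|\sgn\omega_e$, so the constraint
$|P_e^*+f_e|\le|J_e|$ forces $\omega_e\sigma_ef_e\le0$. In the same way,
$|Q_e^*-\sigma_ef_e|\le|J_e|$ forces $-\omega'_ef_e\le0$. By (\ref{eq:sum}) all
these terms vanish. So $f_e=0$ unless $\omega_e=\omega'_e=0$.

Since $\dv f=0$, the pair $(P^*+f,Q^*-\sigma f)$ has the same beliefs $y^*$. It
therefore satisfies (\ref{eq:fp}) on every edge with $f_e=0$. On any other edge,
(\ref{eq:over}) gives
\[
y_u^*-(Q_e^*-\sigma_ef_e)=\sigma_e(P_e^*+f_e),\qquad
y_v^*-(P_e^*+f_e)=\sigma_e(Q_e^*-\sigma_ef_e).
\]
Both right sides lie in $[-|J_e|,|J_e|]$, so (\ref{eq:fp}) holds there too.
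\end{proof}

\end{document}
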